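\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}{Claim}[thm]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\pth}{\mathbf p}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\wt}{wt}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title{On the critical length in Mahler's $3/2$ problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

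\begin{document}

\begin{abstract}
Let $\beta=(q+1)/q$, with $q\geq2$ an integer. Mahler's problem asks which
intervals contain, modulo one, a whole sequence $(\xi\beta^n)_{n\geq0}$ with
$\xi>0$. We show that every interval longer than $1/\beta$ does, whatever its
position. Moreover $1/\beta$ is an exact threshold: above it, solutions occur
near every term of an arithmetic progression, and below it they occur only near
a set of integers of density zero. In base $3/2$, this gives numbers $\xi$ such
that $\{\xi(3/2)^n\}<2/3+\epsilon$ for all $n$, and others such that
$\xi(3/2)^n$ stays at distance more than $1/6-\epsilon$ from the integers. The
result follows from a theorem on finite automata that read representations in
base $\beta$.
\end{abstract}

\maketitle

\section{Introduction}

Fix coprime integers $p>q>1$. The numeration system in base $p/q$, due to
Akiyama, Frougny and Sakarovitch \cite{AFS}, gives a rational value to every
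word of digits. The words whose value is an integer form a tree, and the
infinite branches of this tree encode the sequences $\xi(p/q)^n$ modulo one.
Marsault \cite{Mar} characterised the sets of numbers that finite automata
recognise in this base, and $\N$ is not among them. It is therefore a real
question whether a given automaton can follow an infinite branch of the tree.

The problem that motivated rational bases is a question of this kind. For a real
interval $I$, put
\[
 Z(I)=\{\xi>0 : \xi(p/q)^n\in I+\Z\text{ for all }n\geq0\},\qquad
 S(I)=\{c\in\N : (c+I)\cap Z(I)\neq\emptyset\}.
\]
Mahler \cite{Mah} asked whether $Z([0,\frac12))$ is empty in base $3/2$. This is
still open; see \cite{AEV} for a recent account. Flatto, Lagarias and Pollington
\cite{FLP} showed that $Z(I)$ is empty for subintervals of $[0,1]$ shorter than
$1/p$.

In the other direction, Tijdeman \cite{Tij} and Flatto \cite{Fla} constructed
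elements of $Z(I)$ in bases greater than $2$. In base $3/2$, Pollington
\cite{Pol} proved that $Z([\frac4{65},\frac{61}{65}])$ is not empty, and
Dubickas \cite{Dub} shortened this interval to $(\frac5{48},\frac{43}{48})$. The
tree itself supplies elements of $Z([-\frac13,\frac13))$ \cite{AFS}, by an
argument that depends on the position of this interval. In base $(q+1)/q$, a
theorem of Peres and Schlag \cite{PS} gives sequences that avoid an interval of
length of order $1/(q\log q)$ around the integers. For finite unions of
intervals, total length decides nothing \cite{KK}.

We determine the critical length of a single interval, at every position, in
base $3/2$ and in all the bases $(q+1)/q$.

\begin{thm}\label{t.main}
Let $q\geq2$ and $p=q+1$, and let $I$ be an interval.
\begin{enumerate}
\item[(a)] If $|I|>q/p$, then $S(I)$ contains an infinite arithmetic
progression. In particular, $Z(I)$ is infinite.
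\item[(b)] If $|I|<q/p$, then $S(I)$ has $O(X^{\vartheta})$ elements up to $X$,
for some $\vartheta<1$.
\end{enumerate}
\end{thm}

\begin{cor}
Let $\epsilon>0$. Infinitely many $\xi>0$ satisfy
$\{\xi(3/2)^n\}<\frac23+\epsilon$ for all $n\geq0$. Infinitely many $\xi>0$
satisfy $\|\xi(3/2)^n\|>\frac16-\epsilon$ for all $n\geq0$.
\end{cor}

Here $\|\cdot\|$ is the distance to the nearest integer. Item (b) is a variant
of the counting argument of Mahler and Flatto, and the new part is Item (a). It
follows from a statement on automata that read the least significant digit
first. We call such an automaton \emph{almost complete} if no state forbids more
than one digit modulo $p$, and two mild conditions hold
(Definition~\ref{d.ac}).

\begin{thm}\label{t.aut}
Let $q\geq2$ and $p=q+1$. For every almost complete automaton there is a residue
class, modulo a power of $q$, each element of which starts an infinite branch of
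the automaton.
\end{thm}

A first moment computation predicts exponentially many branches of length $n$
when the starting point is a random $q$-adic integer. The difficulty is that
$\N$ is a null set, so that all the branches from an ordinary integer might die
together. We show that this would force the integers reached at a given time to
be badly distributed modulo a power of $q$. Going back in time, the loss of
entropy would then grow faster than the total entropy available. This is the
main idea of the proof (Proposition~\ref{p.contr}). It rests on a strong data
processing inequality, in the sense of Ahlswede and G\'acs \cite{AG}, applied to
$p$-adic digits.

The error terms are controlled by a mean-square estimate, prepared in
Section~\ref{s.orbits}. That section uses theorems of Shmerkin \cite{Shm} and
Evertse \cite{Eve}, the coding of Erd\H os and Kahane (see \cite{PSS}), and an
argument in the spirit of Senge and Straus \cite{SS}. Estimates of this kind
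express the absolute continuity of a self-similar measure. For real Bernoulli
convolutions with rational ratio, this is the subject of the recent preprints
\cite{B1,B2}; we do not use them, and we claim no priority for that step.
Theorem~\ref{t.aut} is proved in Section~\ref{s.branches} and
Theorem~\ref{t.main} in Section~\ref{s.intervals}.

\section{Preliminaries}

From now on, $q\geq2$, $p=q+1$ and $\beta=p/q$. We write $\T=\R/\Z$ and
$\ee(\theta)=\exp(2\pi i\theta)$. The letter $C$ stands for positive constants
that may change from line to line.

\subsection{Automata, branches}

A \emph{(right-to-left) automaton} consists of a finite nonempty set $\Sigma$ of
states and a partial function $\delta:\Sigma\times\Z\to\Sigma$ with finite
domain. It reads words by the rule $\delta(s,ua)=\delta(\delta(s,a),u)$. We let
$A(s)$ be the set of digits $a$ for which $\delta(s,a)$ is defined.

A \emph{path} of length $n$ is a sequence $(s_0,a_1,s_1,\dots,a_n,s_n)$ such
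that $\delta(s_j,a_j)=s_{j-1}$. It is \emph{read from} $s_n$. The value in base
$p/q$ of its label $a=a_1\cdots a_n$ is $[a]/q^n$, where
\[
 [a]=\sum_{j=1}^n a_j\,q^{j-1}p^{n-j}.
\]
A \emph{branch from} $c_0$ is a path together with integers $c_0,\dots,c_n$ such
that $qc_j=pc_{j-1}+a_j$. Infinite branches are defined in the same way. A
branch satisfies
\begin{equation}\label{e.branch}
 q^nc_n=p^nc_0+[a].
\end{equation}
Conversely, a path carries a branch from $c_0$ as soon as $q^n$ divides the
right-hand side. Hence each path carries branches from exactly one class modulo
$q^n$. As $c_0$ runs through this class, $c_n$ runs through a class modulo
$p^n$.

\begin{defi}\label{d.ac}
A state $s$ is \emph{full} if $|A(s)|=p$. An automaton is \emph{almost complete}
if there are positive integers $L_0,L_1$ such that every state $s$ satisfies the
following.
\begin{enumerate}
\item[(a)] $A(s)$ consists of $q$ or $p$ integers, pairwise distinct modulo $p$.
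\item[(b)] Some word of length $L_0$ leads from $s$ to a full state.
\item[(c)] For some digit $a$ and some word $u$ of length $L_1$, the states
$\delta(s,ua)$ and $\delta(s,u(a+1))$ are defined and equal.
\end{enumerate}
\end{defi}

\subsection{Entropy}

We let $H$ denote Shannon entropy. If $X$ takes its values in $\Z/m\Z$, its
\emph{deficiency} is $\df(X)=\log m-H(X)$. We use the same notation for laws. We
often use Gibbs' inequality, also in conditional form: for $f\geq0$,
\begin{equation}\label{e.gibbs}
 H(X)+\E\log f(X)\leq\log\sum_xf(x).
\end{equation}
Put
\[
 \eta_0=\frac{\log\beta}{\log p},\qquad \Lambda=\frac1{\eta_0}.
\]

\begin{lem}\label{l.sdpi}
Let $\pi$ be the uniform law on $q$ of the elements of $\Z/p\Z$. Every law $\nu$
on $\Z/p\Z$ satisfies $\df(\pi*\nu)\leq\eta_0\df(\nu)$.
\end{lem}

\begin{proof}
The values of $\pi*\nu$ are the numbers $(1-\nu(i))/q$. Up to a constant,
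$\df(\pi*\nu)-\eta_0\df(\nu)$ is therefore $\sum_if(\nu(i))$, where
\[
 f(x)=\frac{1-x}q\log\frac{1-x}q-\eta_0\,x\log x .
\]
As $f''$ increases from $-\infty$ to $+\infty$, the function $f$ is strictly
concave up to some point $x_0$ and strictly convex afterwards. At a maximum of
the sum, the coordinates in $[0,x_0]$ are thus equal, and at most one coordinate
exceeds $x_0$. So we may assume that $\nu=(1-qx,x,\dots,x)$, with
$0\leq x\leq1/q$.

Let $g(x)=\eta_0\df(\nu)-\df(\pi*\nu)$. Then $g(0)=g(1/p)=g'(1/p)=0$, and
\[
 x(1-x)(1-qx)\,g''(x)=\eta_0q-1+q(1-\eta_0)x .
\]
Hence $g$ is strictly concave up to some point $x_1$ and convex afterwards. If
$x_1\geq1/p$ we would have $g(0)<0$, so $x_1<1/p$. Convexity now gives $g\geq0$
on $[x_1,1/q]$, and concavity then gives $g\geq0$ on $[0,x_1]$.
\end{proof}

\subsection{Two known theorems}

\begin{thm}[Shmerkin]\label{t.shm}
Let $P>Q\geq2$ be coprime and $B=P/Q$. Let $r_1,r_2,\dots$ be independent, with
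a common law on $\{0,\dots,P-1\}$ that gives mass at most $2/B$ to each point.
The probability that $\sum_jr_jB^{-j}$ lies in an interval of length $B^{-k}$ is
$O(3^kB^{-k})$, uniformly in $k$ and in the interval.
\end{thm}

This is a case of \cite[Theorem 1.11 and Lemma 1.7]{Shm}. Indeed, the sums
$\sum_{j\leq k}r_jB^{-j}$ are distinct multiples of $P^{-k}$, so exponential
separation holds. All the $L^s$-dimensions, $s>1$, are then at least
$1-\log2/\log B$.

\begin{thm}[{Evertse \cite[Theorem 2]{Eve}}]\label{t.eve}
Fix a finite set of primes, and let $y^*$ be the largest divisor of $y\neq0$
that is divisible by none of them. For every $r$ and every $\epsilon>0$ there is
$C$ such that
\[
 \max_i|y_i|^{1-\epsilon}\leq C\,|y_0+\dots+y_r|\;y_0^*\cdots y_r^*
\]
for all integers $y_0,\dots,y_r$ with no vanishing nonempty subsum.
\end{thm}

\section{Weighted orbits on the circle}\label{s.orbits}

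In this section, $P>Q\geq2$ are coprime and $B=P/Q$. An \emph{orbit} of length
$n$ is a sequence $(\phi_0,\dots,\phi_n)$ in $\T$ such that
$Q\phi_t=P\phi_{t-1}$. Let $x_t\in[-\frac12,\frac12)$ represent $\phi_t$. The
numbers $h_t=Qx_t-Px_{t-1}$ are integers, $|h_t|<P$, and
\begin{equation}\label{e.orbit}
 \sum_{t=1}^kh_tB^{-t}=Q\,(x_kB^{-k}-x_0)\qquad(k\leq n).
\end{equation}
We call $t$ a \emph{jump} if $h_t\neq0$, and we let $W$ be the number of jumps.
If $t$ is not a jump, then $x_t=Bx_{t-1}$.

We fix a Lipschitz function $u:\T\to[0,\infty)$ such that
\begin{equation}\label{e.u}
 \sum_{P\phi=\theta}e^{-u(\phi)}\leq B\qquad\text{for all }\theta\in\T,
\end{equation}
and we write $U=u(\phi_1)+\dots+u(\phi_n)$. Our goal is the next statement.

\begin{prop}\label{p.orbits}
Let $\alpha>0$. The sum of $e^{-U-\alpha W}$ over the orbits of length $n$ such
that $\phi_0=0\neq\phi_1$ is $O(n^{-A})$ for every $A$.
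\end{prop}

\subsection{The total weight is subexponential}

\begin{lem}\label{l.subexp}
The sum of $e^{-U}$ over the orbits of length $n$ with given $\phi_0$ is at most
$e^{o(n)}$, uniformly in $\phi_0$.
\end{lem}

\begin{proof}
Fix $\ell$ and let $P',Q',B'$ be the $\ell$-th powers of $P,Q,B$. The constants
$C$ below do not depend on $\ell$.

An orbit of length $\ell$ has the form $\phi_i=P^iQ^{\ell-i}(x_\ell+d)/P'$ with
$d\in\Z/P'\Z$. The integer $h=Q'x_\ell-P'x_0$ satisfies
$h\equiv-Q'd\pmod{P'}$. Let $w(h)$ be the value of $e^{-U}$ on the orbit with
the same $d$ and with $x_\ell=0$. It depends only on $h$ modulo $P'$. The two
orbits are within $B^{i-\ell}$ of each other at time $i$, so
$e^{-U}\leq Cw(h)$. Moreover $w\leq1$, and \eqref{e.u} gives
$\sum_{h\bmod P'}w(h)\leq CB'$. Let $\mu$ be the law on $\{0,\dots,P'-1\}$
proportional to $w+1/Q'$. Then $\mu\leq2/B'$ and $w\leq CB'\mu$.

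Cut an orbit of length $k\ell$ into $k$ blocks. Given $\phi_0$, it is determined
by the $k$ integers $h$ of its blocks. Fix which of them are negative, in one of
$2^k$ ways, and let $r_1,\dots,r_k$ be their residues modulo $P'$. By
\eqref{e.orbit} for $P'$ and $Q'$, the sum $\sum_jr_jB'^{-j}$ lies in a given
interval of length $Q'B'^{-k}$. Theorem~\ref{t.shm} bounds the total weight by
\[
 2^k(CB')^k\,O_\ell(3^kB'^{-k})=O_\ell\big((6C)^k\big).
\]
An incomplete last block costs a factor $Q'$. Since $\ell$ is arbitrary, the
lemma follows.
\end{proof}

\subsection{Entropy at predictable times}

An orbit with few jumps calls for an error term much smaller than $o(n)$. We
obtain one by adding up shifted copies. For a random orbit, let $\mathsf h_t$ be
the entropy of the conditional law of $\phi_t$ given $\phi_0,\dots,\phi_{t-1}$.
It is a random variable with values in $[0,\log Q]$.

\begin{lem}\label{l.super}
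For every $\epsilon>0$ there is $C$ with the following property. Consider a
random orbit of any length $n$, and events $E_t$ determined by
$\phi_0,\dots,\phi_{t-1}$. Then
\[
 \sum_{t=1}^n\E[\mathsf h_t\one_{E_t}]\leq\E U+
 \epsilon\sum_{t=1}^n\E\big[\one_{E_t}+\|\phi_t\|^{1/2}\big]+C .
\]
\end{lem}

\begin{proof}
Put $f_t=\E[\mathsf h_t\one_{E_t}-u(\phi_t)]$ and
$b_t=\E[\one_{E_t}+\|\phi_t\|^{1/2}]$. Let $\sigma$ be small and $T$ large.
Given $t_0\leq n-2T$, put
\[
 b=\frac1T\sum_{t_0<t\leq t_0+2T}b_t,\qquad
 F=\frac1T\sum_{v=0}^{T-1}\sum_{r=1}^Tf_{t_0+v+r}.
\]
We show that $F\leq\epsilon Tb/2$. This is clear if $b=0$. Otherwise, take
$j=\lceil\sigma/b\rceil$ independent copies $\phi^{(i)}$ of the orbit, and
independent uniform offsets $v_i\in\{0,\dots,T-1\}$. The sum
$\psi_r=\sum_i\phi^{(i)}_{t_0+v_i+r}$, $0\leq r\leq T$, is an orbit. Let
$\mathcal G_r$ consist of the offsets and of each copy up to its time
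$t_0+v_i+r$. By \eqref{e.gibbs} and Lemma~\ref{l.subexp},
\[
 \sum_{r=1}^T\big(H(\psi_r\mid\mathcal G_{r-1})-\E u(\psi_r)\big)
 \leq H(\psi_1,\dots,\psi_T\mid\mathcal G_0)-\sum_{r=1}^T\E u(\psi_r)\leq o(T).
\]

Given $\mathcal G_{r-1}$, the summands of $\psi_r$ are independent, so the
entropy of $\psi_r$ is at least that of each summand. With the time indices
omitted, we have
\begin{align*}
 \max_i\mathsf h^{(i)}&\geq\sum_i\mathsf h^{(i)}\one_{E^{(i)}}
   -\log Q\sum_{i\neq i'}\one_{E^{(i)}}\one_{E^{(i')}},\\
 u\Big(\sum_i\phi^{(i)}\Big)&\leq\sum_iu(\phi^{(i)})
   +C\sum_{i\neq i'}\|\phi^{(i)}\|^{1/2}\|\phi^{(i')}\|^{1/2}.
\end{align*}
For the second inequality, compare the sum with its largest term. Since the
copies are independent, we get $jF\leq Cj(j-1)Tb^2+o(T)$. Therefore
\[
 F\leq\Big(C\sigma+\frac{o(T)}{\sigma T}\Big)Tb\leq\frac{\epsilon Tb}2,
\]
if we choose first $\sigma$ and then $T$.

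Now sum over the multiples $t_0$ of $T$. Each $f_t$ gets total coefficient $1$,
except for $O(T)$ values of $t$, and $f_t$ is bounded. Each $b_t$ is counted at
most twice.
\end{proof}

\subsection{A jump from near zero is followed by many others}

\begin{lem}\label{l.gaps}
Let $A>0$ and let $D$ be large enough. An orbit of length $D$ such that
$|x_0|\leq B^{-D}$ and $h_1\neq0$ has either at least $D^{1/8}$ jumps, or at
least $A\log D$ jumps whose distance to the previous jump lies in $[\sqrt D,D)$.
\end{lem}

\begin{proof}
Assume that both alternatives fail for arbitrarily large $D$. The jumps then
fall into at most $1+A\log D$ clusters, each of diameter at most $D^{5/8}$. Fix
an integer $b$ such that $B^b>P^3$. Consider the intervals
$(m,bm]\subseteq[1,D]$ with $m=b^i\lceil D^{3/4}\rceil$. Their number has order
$\log D$ and a cluster meets at most two of them. So one of them meets a bounded
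number of clusters.

For this $m$, Equation~\eqref{e.orbit} gives
\[
 \Big|\sum_{t\leq bm}h_tQ^tP^{bm-t}\Big|\leq2Q^{bm+1}.
\]
Write the sum as $y_0+\dots+y_r$, where $y_0$ collects the terms with $t\leq m$
and each other $y_i$ collects the remaining terms of one cluster. As
$0<|h_1|<Q$, a subsum that contains $y_0$ is nonzero modulo $Q^2$. After
deleting a maximal vanishing subsum, we may thus apply Theorem~\ref{t.eve}, with
$\epsilon=1/b$. We have $|y_0|\geq P^{(b-1)m}$, $y_0^*\leq P^me^{o(m)}$, and
$y_i^*\leq e^{O(D^{5/8})}=e^{o(m)}$ for $i\geq1$. Hence
$P^{(b-2)m}\leq Q^{bm}P^me^{o(m)}$, which contradicts the choice of $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p.orbits}]
In the orbits considered, time $1$ is a jump. For $t\geq2$, let $d_t$ be the
smaller of the following two integers:
\begin{itemize}
\item the distance from $t$ to the last jump before $t$;
\item the largest $r\leq n-t+1$ such that $|x_{t-1}|\leq B^{-r}$.
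\end{itemize}
Both are determined by $\phi_0,\dots,\phi_{t-1}$. From one jump to the next, the
first strictly increases and the second strictly decreases. So $d_t$ takes each
value at most $2W$ times.

\begin{claim}\label{cl.far}
Let $\epsilon>0$. If $R$ is large enough, the sum of $\log d_t$ over the jumps
$t$ with $d_t\geq R$ is at most $\epsilon W$.
\end{claim}

\noindent\emph{Proof of the claim.}
For $D=R^{2^k}$, $k\geq0$, consider the jumps $t$ with $D\leq d_t<D^2$. The
intervals $[t,t+D)$ are disjoint, and Lemma~\ref{l.gaps} applies to each orbit
$(\phi_{t-1},\dots,\phi_{t-1+D})$. Let $W_k$ count the jumps whose distance to
the previous jump lies in $[\sqrt D,D)$. The jumps considered contribute at most
\[
 2\log D\,\Big(\frac W{D^{1/8}}+\frac{W_k}{A\log D}\Big).
\]
Since $\sum_kW_k\leq W$, the claim follows by taking first $A$ and then $R$
large.

\smallskip
Let $S_n$ be the sum to be bounded. Draw an orbit with probability
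$e^{-U-\alpha W}/S_n$, so that
\[
 \log S_n=\sum_t\E\mathsf h_t-\E U-\alpha\E W .
\]
Let $R\geq Q$. Let $E_t$ be the event $d_t<R$, and let $E_1$ be the sure event.
Outside $E_t$, apply \eqref{e.gibbs} with mass $d_t^{-2}/Q$ on each value of
$\phi_t$ that makes a jump, and mass $1-d_t^{-2}$ on the value that does not.
This gives
\[
 \sum_t\E[\mathsf h_t(1-\one_{E_t})]
 \leq\E\sum_{d_t\geq R}\big(3\cdot\one_{h_t\neq0}\log d_t+2d_t^{-2}\big)
 \leq\frac\alpha4\,\E W
\]
for $R$ large, by Claim~\ref{cl.far}.

At most $3RW$ of the events $E_t$ occur. Moreover
$\sum_t\|\phi_t\|^{1/2}\leq CW$, because $|x_t|$ grows geometrically between
jumps. Lemma~\ref{l.super} therefore gives
$\sum_t\E[\mathsf h_t\one_{E_t}]\leq\E U+\frac\alpha4\E W+C$. Altogether
$\log S_n\leq C-\frac\alpha2\E W$. Finally, Lemma~\ref{l.gaps} with $D=n$ shows
that $W/\log n$ tends to infinity, uniformly in the orbit.
\end{proof}

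\section{Infinite branches of almost complete automata}\label{s.branches}

This section proves Theorem~\ref{t.aut}. We fix an almost complete automaton.
After restricting it to a terminal component, we may assume that it is strongly
connected. Constants now depend on the automaton only.

Let $\pi_s$ be the uniform law on $A(s)$. Reading at each state $s$ a digit of
law $\pi_s$ defines an irreducible Markov chain, which we call \emph{the chain}.
It generates paths from right to left. Let $\varpi$ be its stationary law. The
\emph{weight} of a path, or of a branch, is
\[
 \wt=\prod_{j=1}^nq\,\pi_{s_j}(a_j).
\]
We write $\langle f\rangle$ for the mean value of a periodic function $f$ on
$\Z$.

\subsection{A mean-square estimate}

We perturb the weights at random. Let $\kappa\in(0,\frac12)$ be small, and let
$\omega_j(s,a)$ be independent uniform signs. Put
\[
 \sigma_j(s,a)=\kappa\Big(\omega_j(s,a)-\sum_b\pi_s(b)\omega_j(s,b)\Big),\qquad
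 \wt^\omega=\wt\cdot\prod_{j=1}^n\big(1+\sigma_j(s_j,a_j)\big).
\]
Let $\|\cdot\|_\omega$ be the $L^2$ norm with respect to the signs. We define
two families of matrices indexed by $\Sigma$. The entry $X_n(c)(s,s')$ is the
sum of $\wt^\omega$ over the branches of length $n$ from $c$ with $s_n=s$ and
$s_0=s'$. Next,
\[
 \Pi_j(\theta)(s,s')=\sum_{a:\,\delta(s,a)=s'}
 \pi_s(a)\big(1+\sigma_j(s,a)\big)\ee(a\theta).
\]
The matrix $\Pi_j(0)$ is stochastic. Finally, put
\[
 \Delta_n(c)=\sum_{s,s'}
 \big\|\big(X_n(c)-\Pi_n(0)X_{n-1}(c)\big)(s,s')\big\|_\omega .
\]
This function has period $q^n$.

\begin{lem}\label{l.L2}
If $\kappa$ is small enough, then $\langle\Delta_n^2\rangle=O(n^{-A})$ for every
$A$.
\end{lem}

\begin{proof}
Detecting the divisibility in \eqref{e.branch} with characters gives
\[
 X_n(c)=\sum_{y\bmod q^n}\ee(yp^nc/q^n)\;
 \Pi_n(\theta_0)\Pi_{n-1}(\theta_1)\cdots\Pi_1(\theta_{n-1}),
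 \qquad\theta_i=\frac{yp^i}{q^{i+1}}.
\]
The multiples $y$ of $q$ contribute $\Pi_n(0)X_{n-1}(c)$. Let $|\cdot|$ denote
the largest absolute row sum of a matrix. By Parseval's identity,
\begin{equation}\label{e.parseval}
 \langle\Delta_n^2\rangle\leq
 C\sum_{q\nmid y}\E_\omega|\Pi_n(\theta_0)\cdots\Pi_1(\theta_{n-1})|^2 .
\end{equation}

Let $L>L_1$, $P=p^L$ and $Q=q^L$. Define
\[
 w(\phi)=\E_\omega
 \big|\Pi_L(q^{L-1}\phi)\,\Pi_{L-1}(pq^{L-2}\phi)\cdots\Pi_1(p^{L-1}\phi)\big|^2.
\]
This function is Lipschitz and $w\leq1$. In the product, a path with label $a$
has phase $\ee([a]\phi)$. Let $k=\lfloor n/L\rfloor$. The points $\phi_0=0$ and
$\phi_t=yP^{t-1}/Q^t$, $1\leq t\leq k$, form an orbit with $\phi_1\neq0$, and
this orbit determines $y$ modulo $Q^k$. The signs in different blocks are
independent, so the term of \eqref{e.parseval} is at most
$w(\phi_1)\cdots w(\phi_k)$. We need two properties of $w$.

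First, by Definition~\ref{d.ac}(a), the paths of length $L$ read from a given
state have distinct values of $[a]$ modulo $P$. The sum of the squares of their
probabilities is $q^{-L}\E\beta^{-f}$, where $f$ counts the full states among
$s_1,\dots,s_L$. By Definition~\ref{d.ac}(b), this is at most $Cq^{-L}\rho^L$
for some $\rho<1$. Orthogonality now gives
\[
 \sum_{P\phi=\theta}w(\phi)\leq C\,\frac PQ\big((1+2\kappa)^2\rho\big)^L
 \leq\frac P{2Q},
\]
if we take first $\kappa$ small and then $L$ large. For small $\zeta>0$, the
function $u=-(1-\zeta)\log\max(w,\zeta)$ thus satisfies \eqref{e.u}, and
$w\leq e^{-u}w^\zeta$.

Second, $w(\phi)=1$ implies $Q\phi=0$. Indeed, there is then a state such that
any two paths read from it with the same end have the same phase. For
$0\leq j<L-L_1$, Definition~\ref{d.ac}(c) gives two such paths whose values of
$[a]$ differ by $p^jq^{L-1-j}$. These numbers have greatest common divisor
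$q^{L_1}$, which divides $Q$.

If $Q\phi_{t-1}$, $Q\phi_t$ and $Q\phi_{t+1}$ are all close enough to $0$, then
so are $\phi_{t-1}$ and $\phi_t$, because $P$ and $Q$ are coprime. In that case
$t$ is not a jump. By compactness, $\prod_tw(\phi_t)^\zeta\leq Ce^{-\alpha W}$
for some $\alpha>0$. Proposition~\ref{p.orbits} concludes the proof.
\end{proof}

\subsection{Admissible branches}

Put $\eta=(1-\frac12p^{-L_0})\,\eta_0$, so that $\eta\Lambda<1$. Let $K$ be a
large integer; no constant below depends on it. Let $J$ be the least integer
such that $(\eta\Lambda)^JK^2\leq1$, and let $N=\lceil5K^2\Lambda^J\rceil$. Note
that $N$ is at most a fixed power of $K$. Put
\[
 \Psi=1+\Delta_1+\dots+\Delta_K .
\]
This function has period $q^K$, and $\langle\Psi^2\rangle\leq C_0$ for some
constant $C_0$, by Lemma~\ref{l.L2}. Since $\Pi_n(0)$ is stochastic and
independent of $X_{n-1}(c)$, induction on $n$ gives
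\begin{equation}\label{e.short}
 \Big\|\sum_{s'}X_n(c)(s,s')\Big\|_\omega\leq\Psi(c)\qquad(n\leq K).
\end{equation}
The same bound holds for the unperturbed weights, as $\wt=\E_\omega\wt^\omega$.

\begin{defi}
A time $t$ is \emph{good} for a branch if
\begin{enumerate}
\item[(i)] $\Delta_K(c_t)\leq1/(KN)$, and
\item[(ii)] $t<K^2$, or $\sum_{t-K^2\leq j<t}\log\Psi(c_j)\leq K^2\log(eC_0)$.
\end{enumerate}
A branch of length $n$ is \emph{admissible} if all times $t\leq n-K$ are good. A
branch of length $n-1$ is \emph{doomed} if it is admissible and the time
$n-K\geq0$ is not good.
\end{defi}

Every segment of an admissible branch is admissible. Given the path,
admissibility of a branch of length $n$ depends only on $c_0$ modulo $q^n$. We
call a function $\tau(s,a)$ \emph{centred} if $\sum_a\pi_s(a)\tau(s,a)=0$ for
every $s$.

\begin{lem}\label{l.upper}
Let $n\leq N$, and let $\tau_1,\dots,\tau_n$ be centred functions bounded by
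$\frac12$. The sum over the admissible branches of length $n$ from an integer
$c$ satisfies
\[
 \sum\wt\cdot\exp\Big(\sum_j\tau_j(s_j,a_j)\Big)
 \leq C\,\Psi(c)\exp\Big(C\sum_j\|\tau_j\|_\infty^2\Big).
\]
\end{lem}

\begin{proof}
Let $Y_n(s)$ be the sum of $\wt^\omega$ over the branches of length $n$ from $c$
that have $s_n=s$ and satisfy (i) for all $t\leq n-K$. Put
$y_n=\max_s\|Y_n(s)\|_\omega$. For $n<K$ we have $y_n\leq\Psi(c)$ by
\eqref{e.short}.

For $n\geq K$, cut the branches at time $n-K$. The last $K$ steps contribute a
copy of $X_K(c_{n-K})$, built on signs independent of the earlier ones. Replace
it by the corresponding copy of $\Pi_K(0)X_{K-1}(c_{n-K})$. The result lies
between $0$ and $\sum_{s'}\Pi_n(0)(s,s')Y_{n-1}(s')$. By (i) and Minkowski's
inequality, the error has norm at most $|\Sigma|\,y_{n-K}/(KN)$. Hence
\[
 y_n\leq y_{n-1}+\frac{|\Sigma|}{KN}\,y_{n-K},
\]
and so $y_n\leq2\Psi(c)$ for all $n\leq N$.

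Let $G=\prod_j\big(1+\kappa^{-1}\sum_{s,a}\tau_j(s,a)\omega_j(s,a)\big)$. As the
$\tau_j$ are centred, every path satisfies
$\E_\omega[G\wt^\omega]=\wt\prod_j(1+\tau_j(s_j,a_j))$. Moreover
$\|G\|_\omega\leq\exp(C\sum_j\|\tau_j\|_\infty^2)$. We conclude with the
Cauchy--Schwarz inequality and the bound $e^x\leq(1+x)e^{x^2}$ for
$|x|\leq\frac12$.
\end{proof}

For $m\geq K$, let $\Phi_m(c)$ be the total weight of the doomed branches of
length $m-1$ from $c$. This function has period $q^m$.

\begin{lem}\label{l.doomed}
There is $\gamma=\gamma(K)>0$ such that $\langle\Phi_m\rangle\leq\gamma$ for all
$m\geq K$, and $\gamma=O(K^{-A})$ for every $A$.
\end{lem}

\begin{proof}
Let $t=m-K$. Consider first the branches for which (i) fails at $t$. For each
path of length $t$, the integer $c_t$ is equidistributed modulo $q^K$ as $c_0$
runs through its class. By \eqref{e.short}, these branches contribute at most
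\[
 C\,\big\langle\Psi\,\one_{\Delta_K>1/(KN)}\big\rangle
 \leq CKN\langle\Delta_K^2\rangle^{1/2},
\]
and Lemma~\ref{l.L2} applies.

For $j<t$, the class of $c_j$ modulo $q^K$ is determined by
$a_{j+1}\cdots a_{j+K}$. So (ii) is a property of the path, and it remains to
bound the probability that the chain violates it. Given the path to the right of
$s_{j+K}$, this state included, the expectation of $\Psi(c_j)$ is at most
$\langle\Psi^2\rangle\leq C_0$, again by \eqref{e.short}. The product of
$\Psi(c_j)$ over the $K$ indices $j\in[t-K^2,t)$ in one class modulo $K$ thus
has expectation at most $C_0^K$. It exceeds $(eC_0)^K$ with probability at most
$e^{-K}$. Hence (ii) fails with probability at most $Ke^{-K}$.
\end{proof}

\subsection{Deficiency contracts along branches}

In the next statement, the exponent of the modulus is divided by $\Lambda$,
whereas the deficiency is divided by the larger number $1/\eta$.

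\begin{prop}\label{p.contr}
Let $m\geq K$ and $k\leq N$ satisfy $|k-(\Lambda-1)m|\leq\Lambda$. Consider a
random admissible branch of length $k$, with path $\pth$, and a number
$\rho\geq0$ such that
\[
 H(\pth\mid c_0\bmod q^{m+k})+\E\log\wt\geq-\rho .
\]
Then
\[
 \df(c_k\bmod q^m)\leq\eta\,\df(c_0\bmod q^{m+k})
 +C\big(\rho+\E\log\Psi(c_0)+1\big).
\]
\end{prop}

\begin{proof}
The condition on $k$ means that $p^k$ and $q^{m+k}$ are within a constant factor
of each other. Let $V\in[0,q^{m+k})$ be the residue of $p^kc_0$, and put
\begin{equation}\label{e.z}
 z=\frac{V+[a]}{q^k}.
\end{equation}
By \eqref{e.branch}, $z$ is an integer congruent to $c_k$ modulo $q^m$. Also
$|z|\leq Cq^m$, so
\begin{equation}\label{e.out}
 \df(c_k\bmod q^m)\leq m\log q-H(z)+C .
\end{equation}
Write $D=\df(c_0\bmod q^{m+k})=(m+k)\log q-H(V)$.

We now read \eqref{e.z} in base $p$. For $1\leq j\leq k$, let $v_j\in\Z/p\Z$ be
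$q^{1-j}$ times the digit of $V$ of weight $p^{k-j}$. Let
$\mathcal V_j=(V\bmod p^{k-j},\,s_k)$. Let $\nu_j$ be the conditional law of
$v_j$ given $\mathcal V_j$, and put $D_j=\df(\nu_j)$. By the chain rule,
\begin{equation}\label{e.Dprime}
 D':=\sum_j\E D_j=k\log p-H(V\bmod p^k\mid s_k)\geq D-C .
\end{equation}
Let $\zeta>0$ be a small constant. Viewing $\pi_s$ as a law on $\Z/p\Z$, define
for $a\in A(s)$
\[
 g_j(s,a)=\log\Big(\zeta+(1-\zeta)\frac{\nu_j(v_j)}{(\pi_s*\nu_j)(a+v_j)}\Big),
 \qquad\Gamma=\sum_jg_j(s_j,a_j).
\]
The functions $g_j$ are determined by $(V,s_k)$. The fraction lies in $[0,p]$,
and by Pinsker's inequality it is $1+O(\sqrt{D_j})$. Hence
$\|g_j\|_\infty\leq C\sqrt{D_j}$.

\begin{claim}\label{cl.chain}
We have $m\log q-H(z)\leq D+\rho-\E\Gamma+C$.
\end{claim}

\noindent\emph{Proof of the claim.}
By \eqref{e.z}, the data $z,s_k,a_{j+1},\dots,a_k$ determine $s_j$,
$\mathcal V_j$ and the class $y=a_j+v_j$ modulo $p$. When these three are fixed,
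\[
 a\mapsto\pi_{s_j}(a)
 \Big(\zeta+(1-\zeta)\frac{\nu_j(y-a)}{(\pi_{s_j}*\nu_j)(y)}\Big)
\]
is a probability law. By \eqref{e.gibbs},
\[
 H(a_j\mid z,s_k,a_{j+1},\dots,a_k)\leq
 -\E\log\pi_{s_j}(a_j)-\E g_j(s_j,a_j).
\]
Summing over $j$ gives $H(\pth\mid z)\leq k\log q-\E\log\wt-\E\Gamma+C$. The
pairs $(V,\pth)$ and $(z,\pth)$ determine each other, so
$H(z)=H(V)+H(\pth\mid V)-H(\pth\mid z)$. The claim follows.

\begin{claim}\label{cl.gain}
We have $\E\Gamma\geq(1-\eta)D'-C(\rho+\E\log\Psi(c_0)+1)$.
\end{claim}

\noindent\emph{Proof of the claim.}
Fix $(V,s_k)$, and let $\mathbf E$ denote expectation for the chain started at
$s_k$, with the functions $g_j$ held fixed. Put
$\bar g_j=\mathbf E\,g_j(s_j,a_j)$ and
\[
 \tau_i(s,a)=\sum_{j\leq i}\Big(\mathbf E[g_j(s_j,a_j)\mid s_i=s]
 -\mathbf E[g_j(s_j,a_j)\mid s_i=s,\,a_i=a]\Big),
\]
where conditioning on $s_i=s$ means restarting the chain at $s$. The functions
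$\tau_i$ are centred, and every path read from $s_k$ satisfies
\[
 \Gamma=\sum_j\bar g_j-\sum_i\tau_i(s_i,a_i).
\]
Two successors of the same state lie in the same cyclic class of the chain, so
the laws issued from them approach each other exponentially fast. Thus
$\|\tau_i\|_\infty\leq C\sum_{j\leq i}\vartheta^{i-j}\sqrt{D_j}$ for some
$\vartheta<1$. In particular the $\tau_i$ are bounded, and
$\sum_i\|\tau_i\|_\infty^2\leq C\sum_jD_j$.

Let $\lambda>0$ be a small constant. Apply \eqref{e.gibbs} conditionally on
$(V,s_k)$, and Lemma~\ref{l.upper} to the functions $\lambda\tau_i$. Since
$H(\pth\mid V,s_k)\geq H(\pth\mid V)-C$, we get
\begin{equation}\label{e.mart}
 \lambda\,\E\sum_i\tau_i(s_i,a_i)\leq
 \rho+\E\log\Psi(c_0)+C+C\lambda^2D' .
\end{equation}

It remains to bound the terms $\bar g_j$. Fix $\mathcal V_j$ and a state $s$,
and average $g_j(s,a)$ over independent $v_j$ and $a$, of laws $\nu_j$ and
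$\pi_s$. By concavity of the logarithm, the result is at least
\[
 (1-\zeta)\big(H(\pi_s*\nu_j)-H(\nu_j)\big)
 =(1-\zeta)\big(D_j-\df(\pi_s*\nu_j)\big).
\]
The last deficiency is $0$ if $s$ is full. Otherwise it is at most $\eta_0D_j$,
by Lemma~\ref{l.sdpi}. For $j\leq k-L_0$, the state $s_j$ of the chain is full
with probability at least $p^{-L_0}$. Therefore
\[
 \sum_j\E\bar g_j\geq(1-\zeta)\big(1-(1-p^{-L_0})\eta_0\big)D'-C .
\]
Together with \eqref{e.mart}, this proves the claim if we choose first $\zeta$
and then $\lambda$ small enough.

\smallskip
The proposition follows from the two claims, \eqref{e.out} and \eqref{e.Dprime}.
\end{proof}

\subsection{Admissible branches never die out}

Let $\mathcal C\subset\Z$ be any complete system of residues modulo $q^N$. Summing
over branches that start in $\mathcal C$, put
\[
 M_n=q^{-N}\sum_{\substack{\text{admissible}\\\text{of length }n}}
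 \varpi(s_n)\wt,\qquad
 \mu_n=q^{-N}\sum_{\substack{\text{doomed}\\\text{of length }n-1}}\wt .
\]
Let $M_n^*$ be the largest $M_t$ with $\max(0,n-N)\leq t<n$. Note that $M_n=1$
for $n<K$.

\begin{lem}\label{l.loss}
If $K$ is large enough, then $\mu_n\leq M_n^*/(KN)$ for all $n\geq K$.
\end{lem}

\begin{proof}
If $n\leq N$, then $\mu_n=\langle\Phi_n\rangle\leq\gamma$ and $M_n^*\geq1$, so
Lemma~\ref{l.doomed} suffices. Assume that $n>N$ and $\mu_n>0$. Put
$\rho=\max(0,\log(M_n^*/\mu_n))$.

Draw a doomed branch of length $n-1$ from $\mathcal C$, with probability
proportional to its weight. Let $\mathbf b_t$ be its initial segment of length
$t$, and put
\[
 F(t)=H(\mathbf b_t)+\E\log\wt(\mathbf b_t)-N\log q .
\]
Then $F(n-1)=\log\mu_n$. For $n-N\leq t<n$, inequality \eqref{e.gibbs} and
Lemma~\ref{l.upper} give
\[
 F(t)\leq\log M_n^*+C,\qquad F(n-1)-F(t)\leq\E\log\Psi(c_t)+C .
\]
Hence, for $n-N\leq t'<t<n$,
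\begin{equation}\label{e.segment}
 F(t)-F(t')\geq-\rho-\E\log\Psi(c_t)-C .
\end{equation}

For a real number $x\in[2K^2,4K^2]$ and $0\leq i\leq J$, put
$m_i=\lceil x\Lambda^i\rceil\leq N$ and $t_i=n-m_i$. If $x$ is uniform, then
$t_i$ takes each value with probability at most $1/(2K^2\Lambda^i)$. Its values
are covered by $O(\Lambda^i)$ windows $[t-K^2,t)$ with $K^2\leq t\leq n-1-K$. By
(ii), the average over $x$ of $\E\log\Psi(c_{t_i})$ is therefore bounded. We fix
$x$ such that
\begin{equation}\label{e.x}
 \sum_{i=0}^J\eta^i\,\E\log\Psi(c_{t_i})\leq C .
\end{equation}

Let $D^{(i)}=\df(c_{t_i}\bmod q^{m_i})$. The difference $F(t_i)-F(t_{i+1})$ is
the entropy of the segment from $t_{i+1}$ to $t_i$ given
$\mathbf b_{t_{i+1}}$, plus the expected logarithm of its weight. Conditioning
only on $c_{t_{i+1}}\bmod q^{m_{i+1}}$ does not decrease this entropy. So
Proposition~\ref{p.contr} and \eqref{e.segment} give
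\[
 D^{(i)}\leq\eta D^{(i+1)}
 +C\big(\rho+\E\log\Psi(c_{t_i})+\E\log\Psi(c_{t_{i+1}})+1\big).
\]
By the choice of $J$, we have $\eta^JD^{(J)}\leq\eta^Jm_J\log q\leq C$. With
\eqref{e.x}, we obtain $D^{(0)}\leq C(\rho+1)$.

On the other hand $m_0\geq K^2+K$, so the segment from $t_0$ to $n-1$ is itself
doomed. Two applications of \eqref{e.gibbs} and Lemma~\ref{l.doomed} give
\[
 -\rho-C\leq F(n-1)-F(t_0)\leq\E\log\Phi_{m_0}(c_{t_0})
 \leq D^{(0)}+\log\gamma .
\]
Thus $\log(1/\gamma)\leq C(\rho+1)$. Since $\gamma$ decreases faster than every
power of $K$, we have $\rho\geq\log(KN)$ for $K$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.aut}]
Let $n\geq K$. An admissible branch of length $n$ is a branch of length $n-K$
whose times are all good, followed by any $K$ steps. By (i) and the stationarity
of $\varpi$, replacing these $K$ steps by $K-1$ steps changes the sum $M_n$ by
at most $CM_{n-K}/(KN)$. The new sum runs over the admissible branches of length
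$n-1$ that are not doomed. By Lemma~\ref{l.loss}, for $K$ large,
\[
 M_n\geq M_{n-1}-\mu_n-\frac{CM_{n-K}}{KN}\geq M_{n-1}-\frac{M_n^*}{8N}.
\]
It follows by induction that $M_n\geq(1-\frac1{4N})M_{n-1}$ for all $n$. Indeed,
if this holds at all earlier times, then $M_n^*\leq2M_{n-1}$. So $M_n>0$ for all
$n$. By K\H onig's lemma, some element of $\mathcal C$ starts an infinite
branch.

The choice of $K$ does not depend on $\mathcal C$. If every class modulo $q^N$
contained an integer that starts no infinite branch, these integers would form a
system $\mathcal C$ that contradicts what we have just proved.
\end{proof}

\section{Intervals above and below the critical length}\label{s.intervals}

We now prove Theorem~\ref{t.main}. Both items use the following construction.

\subsection{Descents}

Let $I_0=[\alpha,\alpha+q/p)$. A \emph{descent} of length $n$ from a real number
$x_0$ is a sequence $x_1,\dots,x_n$ in $I_0$ such that the numbers
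$px_j-qx_{j-1}$ are integers. We call these integers its \emph{digits}. There
are exactly $q$ choices at each step, spaced $1/p$ apart.

\begin{lem}\label{l.descent}
For every nonempty open set $G\subseteq\T$ there is $L\geq1$ such that every
real number has a descent of length $L$ with $qx_L\in G$.
\end{lem}

\begin{proof}
Put $G_0=G$ and $G_{n+1}=\{py\bmod1:\ y\in I_0,\ qy\in G_n\}$. If $qx_0\in G_n$,
then $x_0$ has a suitable descent of length $n$.

Assume that $G_n$ contains an open arc of length $g$. Its preimage under
multiplication by $q$ consists of $q$ equally spaced arcs of length $g/q$. The
complement of $I_0$ in $\T$ has length $1/p$ and meets at most two of them. If
it misses one, then $G_{n+1}$ contains an open arc of length $\min(1,\beta g)$.
Otherwise $q=2$, and the complement removes a total length
$\frac13-\frac{1-g}2$ from adjacent ends of the two arcs. One arc keeps length
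at least $\frac g4+\frac1{12}$, so $G_{n+1}$ contains an open arc of length
$(3g+1)/4$.

Hence, for some $n$, the complement of $G_n$ lies in an arc shorter than $1/p$.
Any $x_0$ has two possible first steps $y$ and $y+1/p$. Their multiples by $q$
are at distance $1/p$ in $\T$, so one of them lies in $G_n$. We take $L=n+1$.
\end{proof}

\subsection{Long intervals}

\begin{proof}[Proof of Theorem~\ref{t.main}(a)]
Choose $\alpha$ and $0<\epsilon<1/(2p)$ such that $I$ contains
$[\alpha-3\epsilon,\alpha+q/p+3\epsilon]$. Put
\[
 I_1=[\alpha-\epsilon,\ \alpha+q/p+\epsilon),\qquad
 I_2=[\alpha-2\epsilon,\ \alpha+q/p+2\epsilon].
\]
Choose an integer $R\geq(p+q)\max_{x\in I_2}|x|$, and then $\ell\geq1$ such that
$\epsilon':=R\beta^{-\ell}<\epsilon/(2p)$.

We define an automaton. Its states are the words $s=b_1\cdots b_\ell$ over
$\{-R,\dots,R\}$ such that
\[
 x(s):=\sum_{i=1}^\ell b_i\,q^{i-1}p^{-i}\in I_2 .
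\]
There is at least one: take the digits, in reverse order, of a descent from a
point of $I_0$. We set
\[
 \delta(s,a)=a\,b_1\cdots b_{\ell-1}
 \qquad\text{whenever}\qquad\frac{qx(s)+a}p\in I_1 .
\]
This is a state, because $|a|\leq R$ and $x(\delta(s,a))$ is within $\epsilon'$
of $(qx(s)+a)/p$. Let us check Definition~\ref{d.ac}.

\begin{enumerate}
\item[(a)] $A(s)$ is the set of integers in $pI_1-qx(s)$. This is a half-open
interval whose length lies strictly between $q$ and $q+1$.

\item[(b)] A state $s'$ is full if $\|qx(s')-p\alpha\|<p\epsilon$. By
Lemma~\ref{l.descent}, there is $L_0$ such that every $x(s)$ has a descent with
$\|qx_{L_0}-p\alpha\|<p\epsilon/2$. The automaton can read its digits from $s$.
Indeed, by induction, the state $s'$ reached after $j$ digits satisfies
$|x(s')-x_j|\leq p\epsilon'<\epsilon/2$. The last state is therefore full.

\item[(c)] Read two consecutive digits $a$ and $a+1$ from $s$. The values of $x$
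at the two states reached differ by $1/p$. The two intervals in (a) then overlap
in a length greater than $q-q/p>1$, so the states have a common digit. Reading
it does not increase the difference. After $\ell$ common digits, the two states
are equal.
\end{enumerate}

By Theorem~\ref{t.aut}, every integer $c_0$ in some residue class starts an
infinite branch. On such a branch, $s_j=a_{j+1}\cdots a_{j+\ell}$. The number
$y_j=\sum_{i\geq1}a_{j+i}\,q^{i-1}p^{-i}$ is within $\epsilon'$ of $x(s_j)$, so
it lies in $I$. The relations $py_{j-1}=a_j+qy_j$ and $qc_j=pc_{j-1}+a_j$ give
\[
 c_j+y_j=\beta\,(c_{j-1}+y_{j-1}).
\]
Hence $\xi=c_0+y_0$ belongs to $Z(I)$ as soon as it is positive.
\end{proof}

\subsection{Short intervals}

\begin{proof}[Proof of Theorem~\ref{t.main}(b)]
Choose $I_0$, a nonempty open interval $I'\subseteq I_0$ and $\epsilon>0$ such
that $I+[-\epsilon,\epsilon]\subseteq I_0\setminus I'$. Apply
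Lemma~\ref{l.descent} to $G=pI'$. From every real number, at least one of the
$q^{L+1}$ descents of length $L+1$ ends in $I'$. So there is $\vartheta<1$ such
that every real number has $O(q^{\vartheta n})$ descents of length $n$ that
avoid $I'$.

Let $\xi\beta^j=c_j+y_j$, with $c_j\in\Z$ and $y_j\in I$, and put
$a_j=qc_j-pc_{j-1}=py_{j-1}-qy_j$. Choose $x_0$ within $\epsilon$ of $y_n$ in a
fixed finite set. Then $x_j=y_{n-j}+\beta^{-j}(x_0-y_n)$ is a descent from $x_0$
that avoids $I'$, and its digits are $a_n,\dots,a_1$. By \eqref{e.branch}, they
determine $c_0$ modulo $q^n$. Thus $S(I)$ meets only $O(q^{\vartheta n})$
classes modulo $q^n$. We take the least $n$ such that $q^n>X$.
\end{proof}

\section{Conclusion and future work}

In base $(q+1)/q$, the length $q/(q+1)$ separates the intervals for which $S(I)$
contains an arithmetic progression from those for which it has density zero. We
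do not show that $Z(I)$ is empty below this length. That statement contains
Mahler's question, and our method, which needs many branches, says nothing about
it. The proof also gives no bound on the modulus of the progression, because
Theorem~\ref{t.eve} is not effective.

The hypothesis $p=q+1$ matters most in Lemma~\ref{l.sdpi}. For general $p$ and
$q$, an interval of length $q/p$ leads to the uniform law on $q$ consecutive
residues modulo $p$. The analogue of the lemma is then false when $(p/q)^q>p$, as
one sees by taking $\nu=(1-\epsilon,\epsilon,0,\dots,0)$. We expect that the
conclusion holds nevertheless.

\begin{conj}
In every base $p/q$ with $p>q>1$ coprime, the set $S(I)$ contains an infinite
arithmetic progression whenever $|I|>q/p$.
\end{conj}

More generally, one may ask whether every regular language of digits with growth
rate greater than $q$ contains, after a suitable prefix and barring congruence
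obstructions, the representations of infinitely many integers.

\end{document}
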